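\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{main-theorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\ld}{ld}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\dv}{div}
\def\CC{\mathbb{C}}\def\PP{\mathbb{P}}\def\QQ{\mathbb{Q}}
\def\GG{\mathbb{G}}\def\HH{\mathbb{H}}
\def\O{\mathcal{O}}\def\N{\mathcal{N}}\def\K{\mathcal{K}}
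\def\fa{\mathfrak{a}}\def\fb{\mathfrak{b}}\def\fc{\mathfrak{c}}\def\fd{\mathfrak{d}}
\def\irr{\mathrm{irr}}\def\exc{\mathrm{exc}}
\def\SL{\mathrm{SL}}\def\GL{\mathrm{GL}}
\def\Pd{\overline{\mathcal{P}}_d}

\begin{document}

\title[Log canonical models for plane curves]{Final log canonical models for plane curves and ordinary multiple points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the end of the log minimal model program for the moduli space of plane curves of degree $d$, and for the stable limits of an ordinary $d$-fold point, for all sufficiently large $d$. The last non-trivial models are the GIT quotient and Pinkham's weighted projective space. The log canonical threshold of the discriminant of ternary forms of such a degree is $(d(d+1)(d+2)-12)/(6d(d-1)^2)$. For an arbitrary reduced plane curve singularity, we prove that the threshold of the discriminant is at least that of the curve, and determine when the two are equal.
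\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The stable limits of a curve singularity $C$ form the central fiber of the graph of the moduli map $\Def(C)\dashrightarrow\overline{\mathcal M}_g$. When $C$ has a $\GG_m$ action, there is also a much simpler space of tails, Pinkham's weighted projective space of deformations of negative weight \cite{Pin}. For singularities of types $A$ and $D$, Fedorchuk \cite{Fed} connects the two spaces by a sequence of log canonical models, obtained by lowering the coefficient $\alpha$ of the divisor of irreducible nodal curves. He observes that a singularity enters when $\alpha$ reaches the log canonical threshold of its discriminant, and that in these types this number equals the threshold of the curve itself.

Here we study the same problem for the ordinary $d$-fold point. The tails attached to it by Hassett \cite{Has} are plane curves of degree $d$ with $d$ collinear marked points, so the problem has a global counterpart for the moduli space of plane curves. For $d=4$ the global problem belongs to the Hassett--Keel program: Hyeon and Lee \cite{HL} proved that the GIT quotient of plane quartics is the last non-trivial log canonical model of $\overline M_3$. See \cite{Fed4, ADLW} for genus $4$, \cite{AFS} for predicted critical values in all genera, and \cite{TV} for a recent approach to the program.

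The results in types $A$ and $D$ and in low genus use an explicit description of the degenerations that occur. No such description is available for plane curves of large degree. We prove instead an inequality that holds for all one-parameter degenerations at once.

\subsection{Statement of results}
Let $V_d$ be the space of ternary forms of degree $d$ and $\Delta$ the discriminant, a polynomial of degree $3(d-1)^2$ on $V_d$. Set
\[
\alpha_d=\frac{(d+1)(d+2)}{6(d-1)^2},\qquad
\sigma_d=\frac{d(d+1)(d+2)-12}{6d(d-1)^2}.
\]
Let $\Pd$ be any smooth proper Deligne--Mumford compactification of the moduli stack of plane curves of degree $d$ with at most one node, such that the complement of the locus of smooth plane curves is a normal crossing divisor. One may choose it to map to $\overline{\mathcal M}_g$, where $g=\binom{d-1}{2}$. Write the boundary as $\delta_\irr+\delta_\exc$, where $\delta_\irr$ is the closure of the divisor of one-nodal plane curves.

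\begin{main-theorem}[Plane curves]\label{main1}
Let $d$ be sufficiently large and $\alpha\in\QQ$. Then
\[
\Proj\bigoplus_{m\ge0}H^0\bigl(\Pd,\lfloor m(K_{\Pd}+\alpha\delta_\irr+\delta_\exc)\rfloor\bigr)
\simeq \PP(V_d)/\!\!/\SL_3
\quad\text{for}\quad \alpha_d<\alpha\le\alpha_d+\frac1{70d}.
\]
The model is a point for $\alpha=\alpha_d$ and is empty for $\alpha<\alpha_d$.
\end{main-theorem}

Next, let $f(x,y)$ be a squarefree binary form of degree $d$. A homogeneous basis of $\CC[x,y]/(f_x,f_y)$ gives a versal deformation space $\Def=\Def^-\times\Def^0\times\Def^+$, whose factors correspond to basis elements of degree $<d$, $=d$ and $>d$. The coefficient of an element of degree $j$ has weight $d-j$. Let $\pi\colon\widetilde{\Def}\to\Def$ be a log resolution of the discriminant. Here $\delta_\irr$ denotes the strict transform of the discriminant and $\delta_\exc$ the reduced exceptional divisor. We call a ternary form a \emph{cone} if it is a polynomial in two linear forms.

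\begin{main-theorem}[Ordinary multiple points]\label{main2}
Let $d$ be sufficiently large.
\begin{enumerate}
\item The log canonical threshold of $\Delta$ on $V_d$ is $\sigma_d$. The pair $(V_d,\sigma_d\Delta)$ is klt away from the cones.
\item The discriminant in $\Def$ has log canonical threshold $\sigma_d$.
\item There is an $\epsilon>0$ such that the relative log canonical model
\[
\Proj_{\Def}\bigoplus_{m\ge0}\pi_*\O\bigl(\lfloor m(K_{\widetilde{\Def}}+\alpha\delta_\irr+\delta_\exc)\rfloor\bigr)
\]
is $\Def$ for rational $\alpha\in[0,\sigma_d]$, and is the weighted blow-up of $\Def$ along $\Def^0\times\Def^+$ for rational $\alpha\in(\sigma_d,\sigma_d+\epsilon]$. In the second case its central fiber is Pinkham's space $(\Def^-\smallsetminus0)/\GG_m$.
\end{enumerate}
\end{main-theorem}

The method also determines how far the equality of thresholds observed in \cite{Fed} extends.

\begin{main-theorem}[Arbitrary singularities]\label{main3}
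Let $C$ be a reduced plane curve singularity and $\Delta_C\subset\Def(C)$ its discriminant. Then
\[
\lct(\Delta_C)\ge\max\Bigl\{\lct(C),\ \frac{1+\lct(C)}6\Bigr\}.
\]
Moreover, $\lct(\Delta_C)=\lct(C)$ if and only if $\lct(C)\ge1/2$.
\end{main-theorem}

\begin{remark}
The ordinary $d$-fold point has threshold $2/d$, while $\sigma_d$ tends to $1/6$. In low degree the formulas give the expected values: $\sigma_3=2/3$ is the threshold for $D_4$, $\sigma_4=1/2$, and $\alpha_4=5/9$ is the value at which $\overline M_3(\alpha)$ becomes a point. We expect Main Theorems \ref{main1} and \ref{main2} to hold for all $d\ge4$, but our proof needs $d$ to be large. We do not describe the models for larger $\alpha$.
\end{remark}

\subsubsection*{Roadmap of the proof}
The log discrepancy of a divisor over $V_d$ is the colength of a lattice of forms over a discrete valuation ring. We bound this colength from below by restricting forms to the zeros of a logarithmic $1$-form with poles on the curve and on a triangle of lines (Proposition \ref{P:basic}). A general triangle gives Main Theorem \ref{main3}. For the other two theorems, two sides of the triangle must pass through the worst singularities of the degeneration, and we find them using Nadel vanishing. This gives a bound at all GIT semistable curves (Theorem \ref{T:gap}), from which both theorems follow by semistable replacement.

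The first step follows the point of view of contact loci \cite{ELM}. The use of Hodge theory was suggested by Varchenko's lower bound for the codimension of the $\mu$-constant stratum \cite{Var}.

\subsection{Notation and conventions}
We work over $\CC$. We write $N_e=\dim V_e=\binom{e+2}2$ and $N=N_d$, so that
\begin{equation}\label{E:constants}
3(d-1)^2\alpha_d=N,\qquad 3(d-1)^2\sigma_d=N-6/d.
\end{equation}
The coordinates are $x_0,x_1,x_2$, and $F_j=\partial F/\partial x_j$. Constants implied by $O(\cdot)$ are absolute. We follow \cite{KM} for singularities of pairs and inversion of adjunction.

\subsubsection{Valuation rings}
Throughout, $R$ is a discrete valuation ring essentially of finite type over $\CC$, with fraction field $K$ and valuation $\val$. To \emph{extend} $R$ is to pass to a finite extension of $K$, or to adjoin indeterminates with the Gauss valuation. The valuation is extended without rescaling, and $t^r$ denotes an element of valuation $r$. A form over $R$ is \emph{primitive} if its reduction is non-zero.

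\subsubsection{Vertical divisors}
A \emph{vertical divisor} $v$ is a divisorial valuation over $\PP^2_R$ that extends $\val$. We write $\ld(v)$ for its log discrepancy with respect to $(\PP^2_R,P_0)$, where $P_0$ is the special fiber. For a form $H$, we write $v(H)$ for the valuation of a local equation of $H$. A plane curve of degree $e$ has threshold at least $1/e$, so inversion of adjunction gives
\begin{equation}\label{E:degree}
v(H)\le e\,\ld(v)\qquad\text{for primitive } H\in V_e(R).
\end{equation}

\subsection{Outline of the paper}
Section \ref{S:lattices} translates log discrepancies into volumes of lattices. Section \ref{S:basic} proves the basic inequality, and Section \ref{S:gap} applies it to curves with semistable reduction. Main Theorems \ref{main1} and \ref{main2} are proved in Section \ref{S:mmp}, and Main Theorem \ref{main3} in Section \ref{S:arbitrary}.

\section{Lattices of ternary forms}\label{S:lattices}

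The \emph{volume} of an $R$-lattice in $V_e(K)$ is the valuation of the determinant of a basis, taken with respect to the monomials. It is unchanged by extensions of $R$ and by linear substitutions of unit determinant. Smaller lattices have larger volume.

Let $\Der(R)$ be the module of $\CC$-derivations of $R$ that preserve the maximal ideal. These act on forms coefficientwise and do not decrease valuations. For a finite extension we have $\Der(R')=\Der(R)\otimes R'$. Adjoining an indeterminate adds one partial derivative to a basis.

\begin{definition}
For $F\in V_d(K)$ put
\[
\Lambda(F)=\Der(R)F+\sum_{i,j}R\,x_iF_j .
\]
We call $F$ \emph{versal} if $\Delta(F)\ne0$ and $\Lambda(F)$ spans $V_d(K)$. In this case we set
\[
A(F)=\vol\Lambda(F),\qquad D(F)=\val\Delta(F).
\]
\end{definition}

Both numbers are unchanged by extensions of $R$ and by the action of $\GL_3(R)$.

\begin{lemma}\label{L:discrepancy}
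Let $R$ be the valuation ring of a prime divisor over $V_d$, and let $F\in V_d(R)$ be the tautological form. Then $F$ is versal, and the log discrepancy of the divisor is $\vol(\Der(R)F)\ge A(F)$.
\end{lemma}
\begin{proof}
In local coordinates $t,u_2,\dots,u_N$ with the divisor given by $t=0$, the module $\Der(R)$ has basis $t\partial_t,\partial_{u_2},\dots,\partial_{u_N}$. The volume is therefore one plus the order of the Jacobian of the map to $V_d$.
\end{proof}

The next lemma expresses the semistability of the multiplication map, a special case of \cite{Kem}. We give a direct proof.

\begin{lemma}\label{L:product}
Let $\fa\subset V_d(K)$, $\fb\subset V_e(K)$ and $\fd\subset V_{d+e}(K)$ be lattices with $\fa\fb\subset\fd$. Then
\[
\frac{\vol\fd}{N_{d+e}}\le\frac{\vol\fa}{N_d}+\frac{\vol\fb}{N_e}.
\]
\end{lemma}
\begin{proof}
Fix a monomial order. Let $\phi_\fa(m)$ be the least valuation of the leading coefficient of an element of $\fa$ with leading monomial $x^m$. Then $\vol\fa=\sum_m\phi_\fa(m)$ and $\phi_\fd(m+m')\le\phi_\fa(m)+\phi_\fb(m')$. Add these inequalities with weights $\prod_j\binom{m_j+m_j'}{m_j}\big/\binom{d+e}{d}$. The weights sum to $1$ when $m+m'$ is fixed, to $N_{d+e}/N_d$ when $m$ is fixed, and to $N_{d+e}/N_e$ when $m'$ is fixed.
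\end{proof}

\section{Logarithmic forms on a degenerating plane}\label{S:basic}

In this section $d\ge4$, and $F\in V_d(K)$ defines a smooth curve that has simple normal crossings with the coordinate triangle. The coefficients of $F$ need not lie in $R$. Put
\[
f=F/x_0^d,\qquad x=x_1/x_0,\qquad y=x_2/x_0,\qquad \omega=\dlog x\wedge\dlog y.
\]
The order of $\omega$, as a logarithmic form, along a vertical divisor $v$ is
\[
a(v)=\ld(v)-v(x_0x_1x_2)\ge0.
\]
Fix $s_1,s_2\in\CC$ with $1,s_1,s_2$ linearly independent over $\QQ$. Set $G_j=x_jF_j-s_jF$ and
\[
\theta=\dlog f-s_1\dlog x-s_2\dlog y=(G_1\dlog x+G_2\dlog y)/F.
\]
Using resultants, define
\[
E=\val\Res(G_1,G_2,F),\qquad E_j=\val\Res(G_1,G_2,x_j),\qquad B=E_0+E_1+E_2.
\]
Up to non-zero constants, these resultants are the principal $A$-determinants of $F$ and of its restrictions to the three lines. Let $c_j$ be the valuation of the coefficient of $x_j^d$ in $F$. The factorization theorem \cite[Chapter 10, Theorem 1.2]{GKZ} gives
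\begin{equation}\label{E:GKZ}
E_j=\val\Disc(F|_{x_j=0})+\sum_{k\ne j}c_k,\qquad E=D(F)+B-c_0-c_1-c_2,
\end{equation}
where $D(F)=\val\Delta(F)$. These numbers are finite. Hence $Z=\{G_1=G_2=0\}\subset\PP^2_K$ has length $d^2$ and misses the curve and the triangle. We extend $R$ so that the points of $Z$ are rational, and count them with multiplicity. The Poisson formula gives
\begin{equation}\label{E:Poisson}
\sum_{p\in Z}\val f(p)=E-dE_0,\qquad \sum_{p\in Z}\val\bigl(x(p)y(p)\bigr)=B-3E_0.
\end{equation}
The \emph{level} of a vertical divisor $v$ is $(v(f),v(x),v(y))$. The level of $p\in Z$ is $(\val f(p),\val x(p),\val y(p))$.

\begin{prop}\label{P:basic}
After a finite extension of $R$, there are lattices $\fa\subset V_d(K)$ and $\fb\subset V_{d-3}(K)$, and for each $p\in Z$ a vertical divisor $v_p$ of the same level as $p$, with the following properties. Put $\Xi=\sum_{p\in Z}a(v_p)$.
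\begin{enumerate}
\item $\Der(R)F\subset\fa$, and $v(g)+\ld(v)\ge v(F)$ for all $g\in\fb$ and all vertical $v$.
\item $\vol\fa\ge\vol\fb+(B+\Xi)/2$.
\item $\dfrac{3d(d^2-d+4)}{N}\vol\fa\ge(d-2)E+\dfrac{d+4}2B+(d+1)\Xi$.
\end{enumerate}
\end{prop}

The proof occupies the rest of the section.

\subsection{A self-dual lattice}
By semistable reduction \cite[Theorem 7.17]{KM}, after a finite extension there is a regular projective $R$-model $X$ of $\PP^2_K$ such that $X_0+S+L$ is a reduced simple normal crossing divisor. Here $X_0$ is the special fiber, $S$ is the closure of the curve, and $L=L_0+L_1+L_2$ is the closure of the triangle. The proposition is unaffected by rescaling $\val$, so we let a uniformizer $t$ have valuation $1$.

Put $\Omega^i=\Omega^i_{X/R}(\log(X_0+S+L))$, so that $\Omega^2=\omega_{X/R}(S+L)$. We use the following theorem: the modules $H^j(X,\Omega^i)$ are free and commute with base change \cite[Corollary 7.2]{IKN}; see also \cite{SZ}. Their ranks are computed on the generic fiber by \cite{Del}. Thus $H^j(\Omega^i)=0$ for $i+j>2$, we have $H^1(\O)=0$, and $H^0(\Omega^1)$ has basis $\dlog f,\dlog x,\dlog y$. These statements hold both on $X$ and on $X_0$.

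Consider the Koszul complex $\K=(\Omega^\bullet,\theta\wedge)$ and put $W=\HH^2(X,\K)$. Then $W_K=H^0(Z,\Omega^2|_Z)$, which we identify with $H^0(\O_Z(d))$ by $\psi\mapsto\psi\omega/F$. Let $\Tr\colon H^0(\O_Z(2d-3))\to K$ be the sum of the Grothendieck residues with respect to $G_1,G_2$.

\begin{lemma}\label{L:W}
The module $W$ is a self-dual lattice in $W_K$ for the pairing
\[
\langle\psi,\psi'\rangle=\Tr\bigl(\psi\psi'/(x_0x_1x_2)\bigr),
\]
and $W/tW=\HH^2(X_0,\K|_{X_0})$. It is an orthogonal sum $W=\bigoplus_\ell W_\ell$ over the levels, where $(W_\ell)_K$ is supported on the points of $Z$ of level $\ell$.
\end{lemma}
\begin{proof}
The complex $\K$ is exact away from the zero scheme $\mathcal Z\subset X$ of $\theta$. The residues of $\theta$ along $S$ and the $L_j$ are non-zero constants, so $\mathcal Z$ misses $S+L$. Hence $\K(-S-L)\to\K$ is a quasi-isomorphism, and Grothendieck duality gives $R\Gamma(\K)^\vee\simeq R\Gamma(\K)[4]$. On $X_0$ the hypercohomology vanishes in degrees above $2$, and by duality also in degrees below $2$. So $W$ is free, self-dual and compatible with reduction. On the generic fiber, the duality pairing is the stated residue pairing, up to sign.

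Suppose a point of $\mathcal Z$ lies on two components of $X_0$. At that point, $\theta$ is a multiple of $\dlog t$ as an absolute logarithmic form. So the residue $v(f)-s_1v(x)-s_2v(y)$ is the same on both components, and they have the same level. Near the point, each of $f,x,y$ is then a unit times a power of $t$. In particular, a point of $Z$ specializes only to components of its own level.

Let $U_\ell\subset X$ be the complement of $S+L$, of the components of $X_0$ of level other than $\ell$, and of the closures of the points of $Z$ of level other than $\ell$. The open sets $\mathcal Z\cap U_\ell$ partition $\mathcal Z$. Therefore $W$ is the sum of the modules $W_\ell=\HH^2(U_\ell,\K)$.
\end{proof}

For each level $\ell$ that occurs in $Z$, let $a_\ell$ be the least value of $a$ on the components of $X_0$ of level $\ell$. For $p$ of level $\ell$, we take $v_p$ to be a component with this value. Then $\omega$ is divisible by $t^{a_\ell}$ on $U_\ell$, and $\Xi=\sum_\ell a_\ell\operatorname{rank}W_\ell$.

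The Koszul resolution of $\O_Z$ defines a volume on each $H^0(\O_Z(n))$. For $n=d$ and $n=2d-3$ it is the volume induced by the exact sequences
\begin{gather}
0\to K^2\xrightarrow{(G_1,G_2)}V_d(K)\to H^0(\O_Z(d))\to V_{d-3}(K)^\vee\to0,\label{E:seq1}\\
0\to V_{d-3}(K)^2\xrightarrow{(G_1,G_2)}V_{2d-3}(K)\to H^0(\O_Z(2d-3))\to K\to0,\label{E:seq2}
\end{gather}
whose last maps are given by $\Tr$. We use two standard facts. Since the resolution is self-dual, the pairing given by $\Tr$ between degrees $n$ and $2d-3-n$ has determinant $\pm1$. By Cayley's formula \cite[Chapter 3]{GKZ}, multiplication by a form $H$ has determinant $\pm\Res(G_1,G_2,H)$. It follows that a basis of volume $0$ in $H^0(\O_Z(d))$ has Gram determinant of valuation $-B$. As $W$ is self-dual,
\begin{equation}\label{E:volW}
\vol W=\frac B2,\qquad \vol\Bigl(\frac{F}{x_0x_1x_2}W\Bigr)=E-\frac B2 .
\end{equation}

\subsection{Logarithmic two-forms}
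Regard $\fc=H^0(X,\Omega^2)$ as a lattice in $V_d(K)$ by $\psi\mapsto\psi\omega/F$. Regard $\fb=H^0(X,\Omega^2(-L))$ as a lattice in $V_{d-3}(K)$ by $g\mapsto x_0x_1x_2g\,\omega/F$. Logarithmic forms remain logarithmic on higher models, so $\fb$ satisfies the inequality in Proposition \ref{P:basic}(1).

\begin{lemma}\label{L:c}
The image of $\fc$ in $W$ is saturated and contains its orthogonal complement. The class of $\omega$ is not in $tW$. Moreover, $\vol\fc=\vol\fb+B/2$.
\end{lemma}
\begin{proof}
Since $H^1(X_0,\O)=0$, the spectral sequence of $\K|_{X_0}$ shows that the kernel of $\fc/t\fc\to W/tW$ is spanned by $\theta\wedge\dlog y$ and $\theta\wedge\dlog x$. These forms correspond to $G_1$ and $-G_2$. Their double residues at a point of $S\cap L_2$ and a point of $S\cap L_1$ form a diagonal matrix with entries $\pm1$. So the kernel has dimension $2$ on both fibers. Hence $\fc\to W$ has kernel $RG_1\oplus RG_2$ and saturated image $G$. The form $\omega$ has no double residues along $S$, and has double residue $\pm1$ at $L_1\cap L_2$. So its class in $W/tW$ is non-zero.

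By \eqref{E:seq1}, $G_K^\perp=x_0x_1x_2V_{d-3}(K)\subset G_K$. Suppose the class of $x_0x_1x_2g$ lies in $W$. Then $x_0x_1x_2g+u_1G_1+u_2G_2\in\fc$ for some $u_i\in K$. The double residues show that $u_i\in R$, so $g\in\fb$. Thus $G^\perp=x_0x_1x_2\fb$ and $W/G=\fb^\vee$. Now \eqref{E:seq1} gives $\vol W=\vol\fc-\vol\fb$, and we apply \eqref{E:volW}.
\end{proof}

\subsection{Deformations of the equation}
Let $T$ be the dual of $\Omega^1$, and let $\N$ be the cokernel of the injection
\[
(\dlog f,\dlog x,\dlog y)\colon T\to\O_X^3 .
\]
On the generic fiber, the map $(u,u_1,u_2)\mapsto uF-u_1x_1F_1-u_2x_2F_2$ identifies $\N$ with $\O(d)$. Let $\fa\subset V_d(K)$ be the image of $H^0(X,\N)$. The map $(u,u_1,u_2)\mapsto u-s_1u_1-s_2u_2$ gives an exact sequence of complexes in degrees $-1,0$:
\begin{equation}\label{E:complexes}
0\to\O_X^2\to[\,T\to\O_X^3\,]\to[\,T\xrightarrow{\theta}\O_X\,]\to0.
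\end{equation}
The middle term is a resolution of $\N$. A basis of the first term maps to $G_1,G_2$. The last term, tensored with $\Omega^2$, is the subcomplex $[\Omega^1\to\Omega^2]$ of $\K[2]$.

\begin{lemma}\label{L:a}
We have $\Der(R)F\subset\fa\subset\fc$. The image of $\fa$ in $W$ lies in $\bigoplus_\ell t^{a_\ell}W_\ell$. For $\psi\in\fa$ and $p\in Z$, we have $(\psi/F)(p)\in R$.
\end{lemma}
\begin{proof}
Since $X$ is log smooth over $R$, each $\xi\in\Der(R)$ lifts locally to a logarithmic derivation $\tilde\xi$ of $X$, uniquely modulo $T$. The triples $(\tilde\xi f/f,\tilde\xi x/x,\tilde\xi y/y)$ define a global section of $\N$. By the chain rule its image is $\xi F$.

If $\psi\in\fa$ is locally represented by $(u,u_1,u_2)$, then
\[
\psi\omega/F=(u-s_1u_1-s_2u_2)\,\omega-\theta\wedge(u_1\dlog y-u_2\dlog x).
\]
This shows that $\psi\in\fc$, and that $\psi/F=u-s_1u_1-s_2u_2$ on $Z$. The last claim follows. It also follows that the map $H^0(\N)\to W$ is the composite of $H^0(\N)\to\HH^0([T\to\O_X])$ with multiplication by $\omega$, since the two maps agree over $K$. Finally, $\omega$ is divisible by $t^{a_\ell}$ on $U_\ell$.
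\end{proof}

\begin{proof}[Proof of Proposition \ref{P:basic}]
Part (1) has been proved. For (2), let $\overline G$ be the image of $\fc$ in $W/tW$. For an integer $r\ge0$, let $\overline W_{>r}$ be the sum of the $W_\ell/tW_\ell$ with $a_\ell>r$. The orthogonal complement in $\overline W_{>r}$ of the projection of $\overline G$ is $\overline G^\perp\cap\overline W_{>r}$, which is isotropic by Lemma \ref{L:c}. So the projection has dimension at least $\frac12\dim\overline W_{>r}$.

By Lemma \ref{L:a}, $\fc/\fa$ surjects onto the image $I$ of $\fc$ in $\bigoplus W_\ell/t^{a_\ell}W_\ell$. The quotient $t^rI/t^{r+1}I$ surjects onto the projection just considered. Summing over $r$ gives $\vol\fa-\vol\fc\ge\Xi/2$. Together with Lemma \ref{L:c}, this proves (2).

For (3), put $\fd=H^0(X,\N\otimes\Omega^2(-L))$. We have $H^1(\O_X(-L))=0$, because $H^1(\O_X)=0$ and $H^0(\O_L)=R$. So the map
\[
\HH^0\bigl([T\to\O_X]\otimes\Omega^2(-L)\bigr)\to\HH^2(\K(-L))=W
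\]
is injective. Tensoring \eqref{E:complexes} with $\Omega^2(-L)$ therefore gives an exact sequence $0\to\fb^2\to\fd\to W$. Thus $\fd$ is a lattice in $V_{2d-3}(K)$, and it contains $\fa\fb$.

In terms of \eqref{E:seq2}, the image of $\fd$ lies in the kernel of $\Tr$ on $\frac{F}{x_0x_1x_2}W$. On this lattice $\Tr$ is the pairing with $\omega$, so it has image $R$ by Lemma \ref{L:c}. Now \eqref{E:volW} gives $\vol\fd\ge2\vol\fb+E-B/2$. By Lemma \ref{L:product},
\[
\frac{(2d-1)(d-1)}{N}\vol\fa+\frac{2(d+1)}{d-2}\vol\fb\ge E-\frac B2 .
\]
Bound $\vol\fb$ from above by (2) and multiply by $d-2$. The result is (3).
\end{proof}

\section{Degenerations to semistable plane curves}\label{S:gap}

\begin{theorem}\label{T:gap}
Let $d$ be sufficiently large. If $F\in V_d(R)$ is versal and its reduction is GIT semistable, then
\[
A(F)\ge\Bigl(\alpha_d+\frac1{70d}\Bigr)D(F).
\]
\end{theorem}

Fix such an $F$ and write $A=A(F)$, $D=D(F)$. Composing $F$ with a matrix of indeterminates, we may assume that $\Lambda(F)=\Der(R)F$ and that Proposition \ref{P:basic} applies. Since $B\ge0$ and $\Xi\ge0$, it gives a lattice $\fb$ with $\vol\fb\le A$.

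\subsection{Adjoint conics}
Take a log resolution of $(\PP^2_R,P_0+\dv F)$. Let $\rho_0\ge0$ be the maximum of $4v(F)/d-\ld(v)$ over the components $v$ of its special fiber. This number will control all error terms.

\begin{lemma}\label{L:rho}
We have $\rho_0=O(A/d^3)$.
\end{lemma}
\begin{proof}
Let $v$ attain the maximum and put $U=v(F)$. Then $\ld(v)\le4U/d$ and $\rho_0\le4U/d$. Let $j=\lfloor d/8\rfloor-1$, and choose $i$ with $v(x_i)=0$. Proposition \ref{P:basic}(1), applied to $P_0$, shows that $\fb\subset V_{d-3}(R)$. Suppose $t^rx_i^{d-3-j}g\in\fb$ with $g\in V_j(R)$ primitive. The same inequality for $v$, together with \eqref{E:degree}, gives $r\ge U-(j+1)\ld(v)\ge U/2$. Hence $A\ge\vol\fb\ge N_jU/2$.
\end{proof}

Fix a rational number $\rho>\rho_0$. After a general constant change of coordinates, the pullback of the line $L_0=\{x_0=0\}$ is transverse to the boundary of the resolution, and $\varphi=F|_{L_0}$ is primitive and has distinct roots. Let $J\subset V_2(R)$ be the module of conics $Q\in V_2(K)$ such that
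\begin{equation}\label{E:J}
\ld(v)-v(x_0)+v(Q)\ge 4v(F)/d\qquad\text{for all vertical } v.
\end{equation}
The condition says that $(\PP^2_R,P_0+L_0+\frac4d\dv F-\dv Q)$ is sub-log canonical, so it persists under extensions of $R$. By the choice of $L_0$, we have $t^\rho V_2(R)\subset J$. Similarly, let $J_0$ be the module of binary quadrics $q$ with $\ld(v)+v(q)\ge4v(\varphi)/d$ for all vertical divisors $v$ over $L_0=\PP^1_R$.

\begin{lemma}\label{L:lift}
Over any extension of $R$, restriction to $L_0$ maps $J$ onto $J_0$.
\end{lemma}
\begin{proof}
Put $\Theta=(4/d-\epsilon)\dv F+(1-\epsilon)P_0$ with $0<\epsilon\ll1$. There is an exact sequence of multiplier and adjoint ideals \cite[proof of Theorem 9.5.1]{Laz}
\[
0\to\mathcal J(\Theta)\otimes\O(1)\to\operatorname{adj}_{L_0}(\Theta)\otimes\O(2)\to\mathcal J(L_0,\Theta|_{L_0})\otimes\O(2)\to0 .
\]
The global sections of the last two terms are $J$ and $J_0$. The first term has no $H^1$ by Nadel vanishing, since $\O(1)-K_{\PP^2}-\Theta$ has degree $\epsilon d>0$.
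\end{proof}

\subsection{Choice of a triangle}
We first choose coordinates on $L_0$.

\begin{lemma}\label{L:line}
After a finite extension, there are linear forms $y_1,y_2$ in $x_1,x_2$ with unit determinant, and a number $c\in[0,\rho]$, such that
\begin{enumerate}
\item $t^cy_iy_j\in J_0$ for all $i,j$;
\item if $\varphi=t^h\varphi_y$ with $\varphi_y$ primitive in $y_1,y_2$, then
\[
4dh+2\val\Disc(\varphi_y)\ge d^2c-12d\rho.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
A basis $y$ of unit determinant over $\overline K$ determines a rational point $o$ of the tree of discs in $\PP^1_{\overline K}$. Along a path starting at $o$, let $m(u)$ be the number of roots of $\varphi$ that lie beyond the point at distance $u$. Computed on the model given by $y$, the point $v$ at distance $r$ has $\ld(v)=r$ and $v(\varphi_y)=\int_0^rm$. Also, $\val\Disc(\varphi_y)$ is the integral of $m(m-1)$ over the whole tree. Put
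\[
c'(o)=\max_{\text{paths from }o}\int(4m/d-1)\ge0,\qquad c(o)=4h/d+c'(o).
\]
The condition defining $J_0$ is unchanged by a substitution of unit determinant, so (1) holds with $c=c(o)$. Since $J_0\subset R[x_1,x_2]$, the coefficients of $y_1,y_2$ have valuation at least $-c/2$, and so do those of the inverse substitution. Hence $o$ is within distance $c$ of the point $o_0$ given by $x_1,x_2$, and $h\ge-dc/2$. In particular $c'\le3c$. We have $c(o_0)\le\rho$, because $t^\rho x_1^2,t^\rho x_2^2\in J_0$.

Choose $o$ to minimize $c$ on the tree spanned by $o_0$ and the roots. The function $c$ is proper and piecewise linear with rational break points, so we may take $o$ rational. Then $c\le\rho$. If $c'=0$, then (2) is clear, so suppose $c'>0$.

We claim that maximizing paths leave $o$ in at least two directions. Otherwise they all leave in one direction, containing $m$ roots. Moving $o$ a small distance $r$ in that direction changes $h$ by $(m-d/2)r$ and $c'$ by $-(4m/d-1)r$. This lowers $c$ by $r$, a contradiction.

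Along a maximizing path $m\ge d/4$, and so
\[
m(m-1)\ge\Bigl(1-\frac4d\Bigr)m^2\ge\Bigl(1-\frac4d\Bigr)\frac{d^2}4\Bigl(\frac{4m}d-1\Bigr).
\]
Integrating over two such paths gives $2\val\Disc(\varphi_y)\ge d^2c'-4dc'$. Since $c'\le3\rho$, this proves (2).
\end{proof}

By Lemma \ref{L:lift}, the quadrics $y_1^2,y_1y_2,y_2^2$ lift to conics $Q_1,Q_2,Q_3\in t^{-c}J$. We claim that, after a finite extension, some conic $Q=\sum u_iQ_i$ is singular, with $u_i\in R$ and $u_2^2-4u_1u_3$ a unit. The determinant of $Q$ is a cubic form in $u$. If it vanishes identically, take $Q=Q_2$. Otherwise scale it to be primitive. A plane cubic cannot be supported on a smooth conic, so the reduction has a zero with $u_2^2\ne4u_1u_3$. This zero lifts, since the cubic is flat over $R$.

Extending again, write $Q=z_1z_2$. The restriction $Q|_{L_0}$ has unit discriminant, so we can scale the factors so that their restrictions form a basis of $Ry_1+Ry_2$. Put $z_0=x_0$. Then $z_0,z_1,z_2$ has unit determinant with respect to $x_0,x_1,x_2$. The Gauss valuations of $z_1$ and $z_2$ are at most $c/2$, and their sum is at least $-c$. So $z_1,z_2\in t^{-2\rho}V_1(R)$.

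Finally, adjoin six indeterminates $\gamma_{ij}$ and replace $z_i$ by $z_i+t^{3\rho}\sum_j\gamma_{ij}x_j$ for $i=1,2$. The properties in the last paragraph persist. We still have $t^cz_1z_2\in J$, because $t^\rho V_2(R)\subset J$. The triangle $z_0z_1z_2=0$ now has simple normal crossings with the curve over $K$.

\subsection{Proof of Theorem \ref{T:gap}}
Apply Proposition \ref{P:basic} to $F$ written in the coordinates $z_j$. From now on $\fa$, $E$, $E_j$, $B$, $c_j$, $a$, $\Xi$ and the levels refer to these coordinates. The substitution changes neither volumes nor $D$. We need four estimates.

\emph{The cost of the substitution.} Let $\mathfrak m=V_1(R)\,\partial F/\partial z_1+V_1(R)\,\partial F/\partial z_2$, where $V_1(R)$ is spanned by the $x_j$. The coefficientwise derivatives of $F$ by $\xi$ in the two coordinate systems differ by $\sum_i(\xi z_i)\,\partial F/\partial z_i$. Hence $\Lambda(F)\subset\fa+t^{-2\rho}\mathfrak m$. Taking $\xi=\partial/\partial\gamma_{ij}$ shows that $t^{3\rho}\mathfrak m\subset\fa$. As $\mathfrak m$ has six generators,
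\begin{equation}\label{E:one}
A\ge\vol\fa-30\rho .
\end{equation}

\emph{The vertices.} Up to a unit, the coefficient of $z_0^d$ in $F$ is $F(z_1\times z_2)$, where $\times$ is the cross product of coefficient vectors. Its part of top degree in $\gamma$ is $t^{6d\rho}F(\gamma_1\times\gamma_2)$. Since $F$ is primitive, $c_0\le6d\rho$. In the same way $c_1,c_2\le3d\rho$, since $\varphi$ is primitive. By \eqref{E:GKZ},
\begin{equation}\label{E:two}
E-B\ge D-12d\rho .
\end{equation}

\emph{Semistability.} Let $v=v_p$ have level $(U,\tau_1,\tau_2)$, and put $\tau=\tau_1+\tau_2$. Substitute $z_i=t^{\tau_i}z_i'$ for $i=1,2$, and write $F=t^{U_0}F'$ with $F'$ primitive in $z_0,z_1',z_2'$. Some $\SL_3$-invariant of positive degree is a unit at $F$, and it is integral at $F'$. So $U_0\le d\tau/3$. On the model with coordinates $z_0,z_1',z_2'$, the log discrepancy of $v$ is $a(v)$ and $v(F')=U-U_0$. Then \eqref{E:degree} gives $a(v)\ge U/d-\tau/3$. Summing over $Z$ with \eqref{E:Poisson},
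\begin{equation}\label{E:three}
\Xi\ge E/d-B/3 .
\end{equation}

\emph{The adjoint condition.} On the original model, $a(v)=\ld(v)-v(z_0z_1z_2)$. So \eqref{E:J} for the conic $t^cz_1z_2$ reads $a(v)\ge4U/d-2\tau-c$. Summing gives $\Xi\ge4E/d-2B+2E_0-d^2c$. By \eqref{E:GKZ}, $E_0\ge2dh+\val\Disc(\varphi_y)$. Lemma \ref{L:line} now yields
\begin{equation}\label{E:four}
\Xi\ge4E/d-2B-12d\rho .
\end{equation}

Combine \eqref{E:four} and \eqref{E:three} with weights $\nu$ and $1-\nu$. The right side of Proposition \ref{P:basic}(3) is then at least
\[
\Bigl(d-2+\frac{(d+1)(1+3\nu)}d\Bigr)E-\Bigl(\frac{(d+1)(1+5\nu)}3-\frac{d+4}2\Bigr)B-O(d^2\rho).
\]
Choose $\nu$ so that the two coefficients are equal. Then $\nu=7/10+O(1/d)$, and their common value is $d+11/10+O(1/d)$. Using \eqref{E:one} and \eqref{E:two}, we obtain
\[
A\ge\frac{N\,(d+11/10+O(1/d))}{3d(d^2-d+4)}D-O(d\rho)
=\alpha_d\Bigl(1+\frac1{10d}+O(d^{-2})\Bigr)D-O(d\rho).
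\]
Let $\rho$ tend to $\rho_0$. By Lemma \ref{L:rho}, the last term becomes $O(A/d^2)$. Since $\alpha_d>1/6$, the theorem follows for large $d$.\qed

\section{The log minimal model program}\label{S:mmp}

In this section $d$ is sufficiently large. Smooth plane curves are GIT stable. So, by semistable replacement \cite{Mum}, a smooth plane curve over $K$ has, after a finite extension and a change of coordinates, an equation with semistable reduction.

\subsection{Log canonical models for plane curves}

\begin{proof}[Proof of Main Theorem \ref{main1}]
Let $\eta$ be the contraction of the standard volume form of $V_d$ with the nine vector fields given by $\mathfrak{gl}_3$. Let $m$ be sufficiently divisible. The $m$-canonical forms on the stack of smooth plane curves with a pole of order at most $m\alpha$ along $\delta_\irr$ are the expressions
\[
I\,\Delta^{-m\alpha}\eta^{\otimes m},
\]
where $I$ is an $\SL_3$-invariant polynomial of degree $m(3(d-1)^2\alpha-N)$. By \eqref{E:constants}, this degree is $3m(d-1)^2(\alpha-\alpha_d)$. So it suffices to show that, for $\alpha\le\alpha_d+1/(70d)$, every such form has a pole of order at most $m$ along $\delta_\exc$.

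Let $R$ be the local ring of a component of $\delta_\exc$ in an \'etale chart. After a finite extension, the generic curve has an equation $F\in V_d(R)$ with semistable reduction, and $F$ is versal. Let $\xi_1,\dots,\xi_{N-9}$ be a basis of $\Der(R)$. Up to sign, $\eta(\xi_1,\dots,\xi_{N-9})$ is the determinant of the forms $\xi_kF$ and $x_iF_j$, which has valuation $A(F)$. So the order of our form, as a logarithmic pluricanonical form, is
\[
\val I(F)+m\bigl(A(F)-\alpha D(F)\bigr).
\]
This is non-negative by Theorem \ref{T:gap}.
\end{proof}

\subsection{Unstable reduction}

\begin{prop}\label{P:all}
Let $F\in V_d(R)$ be versal. Then $A(F)\ge\sigma_dD(F)$. If equality holds and $D(F)>0$, then the reduction of $F$ is a cone.
\end{prop}
\begin{proof}
By semistable replacement and the Cartan decomposition, after extending $R$ and acting by $\GL_3(R)$ we have
\[
F=t^{-u}F'(x_0,t^{\mu_1}x_1,t^{\mu_2}x_2),\qquad\mu_1\ge\mu_2\ge0,
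\]
where $F'$ is versal with semistable reduction. Put $b=d(\mu_1+\mu_2)/3-u$. Then $D(F)=D(F')+3(d-1)^2b$.

The transformation from $F'$ to $F$ raises volumes by $Nb$. It takes $\Lambda(F')$ to
\[
\Der(R)F+\sum_{i,j}R\,t^{\mu_i-\mu_j}x_iF_j,\qquad\text{where }\mu_0=0.
\]
Adding the elements $x_iF_j$ lowers the volume by at most $\sum_{i<j}|\mu_i-\mu_j|=2\mu_1$. So $A(F)\ge A(F')+Nb-2\mu_1$.

We have $\sigma_d<\alpha_d$ and $\alpha_d+1/(70d)<1/5$. So Theorem \ref{T:gap} gives $A(F')-\sigma_dD(F')\ge A(F')/(14d)$. With \eqref{E:constants}, we obtain
\begin{equation}\label{E:unstable}
A(F)-\sigma_dD(F)\ge\frac{A(F')}{14d}-2\Bigl(\frac{3u}d-\mu_2\Bigr).
\end{equation}
If $\mu_2>3u/d$, the right side is positive. So assume $\mu_2\le3u/d$, and in particular $u\ge0$.

Since $F$ is integral, the coefficient of $x_0^{d-j}x_2^j$ in $F'$ has valuation at least $u-j\mu_2$. For $j\le d/6$ this is at least $u/2$, and the same then holds for every element of $\Der(R)F'$. So the projection of $\Lambda(F')$ to these coefficients is generated by nine elements modulo $t^{u/2}$. Hence $A(F')\ge(d/6-9)u/2$. For large $d$, the right side of \eqref{E:unstable} is therefore positive unless $u=\mu_2=0$, in which case it is non-negative.

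In the case of equality we thus have $u=\mu_2=0$ and $A(F')=0$, so $D(F')=0$. If $D(F)>0$, then $\mu_1>0$ and the reduction of $F$ does not involve $x_1$.
\end{proof}

\subsection{Log canonical models for ordinary multiple points}

\begin{proof}[Proof of Main Theorem \ref{main2}]
By Lemma \ref{L:discrepancy} and Proposition \ref{P:all}, the pair $(V_d,\sigma_d\Delta)$ is log canonical, and is klt away from the cones. Let $\Delta_f(s^-,s^0,s^+)$ be the equation of the discriminant in $\Def$. It is monic of degree $(d-1)^2$ in the constant term, and is quasi-homogeneous of weight $w=d(d-1)^2$. The weights on $\Def^-$ sum to $\binom{d+2}3-2=\sigma_dw$.

Homogenization embeds $\Def^-\times\Def^0$ in $V_d$, as a slice transverse to the $\GL_3$-orbit of $f$. Near $0$, both $\Delta$ and $\Delta_f(s^-,s^0,0)$ cut out the reduced divisor of singular curves on the slice. The weighted blow-up of the slice along $\Def^0$ has log discrepancy $0$ for $\sigma_d\Delta$. This proves (1).

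Suppose a point of the slice near $0$ is a cone. Then it is a translate of its part of top degree, say by $p\in\CC^2$. Its part of degree $d-1$ is a derivative of that top part in the direction $p$. This lies in the span of the chosen basis elements only if $p=0$. So the cones in the slice are the points with $s^-=0$. By homogeneity, $\sigma_d\Delta_f(s^-,s^0,0)$ is klt for all $s^-\ne0$ and all small $s^0$.

Let $\mathcal Y\to\Def$ be the weighted blow-up along $\Def^0\times\Def^+$, taken as a smooth stack. Let $\mathcal E$ be its exceptional divisor and $\widetilde\Delta$ the strict transform of the discriminant. Writing $r\cdot$ for the $\GG_m$ action, we have
\[
\Delta_f(r\cdot s^-,s^0,s^+)=r^w\Delta_f(s^-,s^0,r^{-1}\cdot s^+),
\]
and $r^{-1}\cdot s^+\to0$ as $r\to0$. So $\widetilde\Delta|_{\mathcal E}$ is given by $\Delta_f(s^-,s^0,0)$. The central fiber is compact. Hence there is an $\epsilon>0$ such that $(\mathcal E,\alpha\widetilde\Delta|_{\mathcal E})$ is klt near it for $\alpha\le\sigma_d+\epsilon$. By inversion of adjunction, $(\mathcal Y,\mathcal E+\alpha\widetilde\Delta)$ is log canonical there. Moreover,
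\[
K_{\mathcal Y}+\mathcal E+\alpha\widetilde\Delta\sim_\QQ w(\sigma_d-\alpha)\,\mathcal E\qquad\text{over }\Def.
\]
At $\alpha=\sigma_d$ the blow-up is crepant. This proves (2), and also (3) for $\alpha\le\sigma_d$. For $\sigma_d<\alpha\le\sigma_d+\epsilon$ the divisor is relatively ample. So the coarse space of $\mathcal Y$ is the relative log canonical model.
\end{proof}

\section{Arbitrary plane curve singularities}\label{S:arbitrary}

\begin{proof}[Proof of Main Theorem \ref{main3}]
Put $\lambda=\lct(C)$, and let $\mu$ be the Milnor number of $C$. For every large $d$ there is a plane curve of degree $d$ whose only singularity is $C$, and at which $V_d\to\Def(C)$ is smooth. The threshold of $\Delta$ at this curve is $\lct(\Delta_C)$. Choose a divisor computing it, with valuation ring $R$ and tautological form $F$. By Lemma \ref{L:discrepancy},
\[
\vol(\Der(R)F)=\lct(\Delta_C)\,D,\qquad D=D(F)>0.
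\]
By semicontinuity, the reduction of $F$ is a reduced curve with threshold at least $\lambda$ and total Milnor number at most $\mu$.

Choose a constant coordinate triangle transverse to this reduction, and apply Section \ref{S:basic}. Then $B=0$ and $E=D$. The scheme $Z_R=\{G_1=G_2=0\}\subset\PP^2_R$ misses the triangle, so it is finite and flat over $R$. Every point $p\in Z$ has a level of the form $(U,0,0)$ with $U\ge0$. By inversion of adjunction, $a(v_p)=\ld(v_p)\ge\lambda U$. So $\Xi\ge\lambda D$ by \eqref{E:Poisson}, and Proposition \ref{P:basic}(3) gives
\[
\lct(\Delta_C)\ge\frac{N\,(d-2+(d+1)\lambda)}{3d(d^2-d+4)}.
\]
Letting $d\to\infty$ gives the bound $(1+\lambda)/6$.

For the other bound, index the levels by $U$ and put $W_+=\bigoplus_{U>0}W_U$. We may assume that $R$ was extended so that all $\lambda U$ lie in the value group. The points with $U>0$ are those that specialize to singular points of the reduction. Let $\O_+$ be the product of the local rings of $Z_R$ at these singular points. Its rank is the total Milnor number, since $fx^{-s_1}y^{-s_2}$ is formally a unit multiple of $f$. So for $d\ge\mu$, the image of $V_d(R)$ in $(W_+)_K$ is the lattice $M=\O_+\,\omega/f$. This lattice is self-dual, by duality for finite flat complete intersections. Hence $M$ and $W_+$ have the same volume.

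By Lemma \ref{L:a}, the image $M'\subset M$ of $\Der(R)F$ lies in $W'=\bigoplus_{U>0}t^{\lambda U}W_U$. Therefore
\[
\vol(\Der(R)F)\ge\vol M'-\vol M\ge\vol W'-\vol W_+=\lambda D,
\]
that is, $\lct(\Delta_C)\ge\lambda$.

Suppose that equality holds. Then $W'=M'\subset M$, and by duality $M\subset\bigoplus t^{-2\lambda U}W'_U$. By Lemma \ref{L:a}, every element of $M'$, divided by $\omega$, takes integral values at the points of $Z$. Apply this to $\omega/f\in M$ at a point with $U>0$. We get $-U\ge-2\lambda U$, so $\lambda\ge1/2$.

Conversely, suppose $\lambda\ge1/2$. First let $C$ be quasi-homogeneous of degree $1$, with no negative weights on the coordinates of $\Def(C)$. The weights of the Jacobian algebra are symmetric about $1-\lambda$, so the weights on $\Def(C)$ sum to $\lambda\mu$. The discriminant has weight $\mu$, so $\lct(\Delta_C)\le\lambda$. This covers the simple singularities, and also $X_9$ and $J_{10}$, for which $\lambda=1/2$. Every non-simple plane curve singularity deforms to one of type $X_9$ or $J_{10}$ \cite{AGV}. For such $C$, openness of versality gives $\lct(\Delta_C)\le1/2\le\lambda$.
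\end{proof}

\end{document}
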